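\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\w}{\omega}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\V}{\mathbf V}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\rs}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title{Symmetrizable Dowker spaces and points that are not $G_\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that it is consistent with ZFC${}+{}$GCH that there exist a symmetrizable Dowker space and a normal symmetrizable space with a point that is not a $G_\delta$-set. This gives consistent answers to a problem of Davis and to a problem of Arhangel'skii and Michael. We also show that the existence of a locally separable symmetrizable Dowker space is independent of ZFC${}+{}$GCH.
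\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the following problem from the 1960s about spaces whose topology is given by a distance function that need not satisfy the triangle inequality. For its background see \cite{A,DGN} and \cite[Section 9]{G}.

\begin{problem}[Arhangel'skii, Michael]\label{pAM}
Is every point of a regular symmetrizable space a $G_\delta$-set?
\end{problem}

In a first-countable Hausdorff symmetrizable space every closed set is $G_\delta$. Bonnett~\cite{Bon} showed that first countability cannot be dropped here, and he constructed a symmetrizable $T_1$ space with a point that is not $G_\delta$. Both examples were improved in~\cite{DGN}.

\begin{theorem}[Davis, Gruenhage, Nyikos]\label{tDGN}
There exists a regular symmetrizable space which is not countably metacompact. There exists a Hausdorff symmetrizable space with a point that is not a $G_\delta$-set.
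\end{theorem}

The second space in Theorem~\ref{tDGN} is obtained by adding one point to the first, and regularity is lost at that point. It would not be lost if the first space were normal. A normal space which is not countably metacompact is called a {\em Dowker} space. This leads to the next problem, which goes back to~\cite{DGN} and which Davis contributed to the collection {\em New classic problems}, see~\cite{Prob}.

\begin{problem}[Davis]\label{pD}
Is there a symmetrizable Dowker space?
\end{problem}

Related results on symmetrizable spaces can be found in \cite{BD,HS,Ned}. As far as we know, neither problem has been answered in any model of set theory. We construct a model in which the answer to Problem~\ref{pAM} is negative and the answer to Problem~\ref{pD} is affirmative. For locally separable spaces we show that Problem~\ref{pD} is undecidable. We do not obtain examples in ZFC.

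One step of our construction resembles the extension step used by Bardyla, Nyikos and Zdomskyy \cite[Section 4]{BNZ} to build countably compact spaces. They pass to a closed discrete sequence which no member of a given small family of open sets splits, so that all these sets extend over a new limit point. In the locally compact case they attach a whole interval of limit points at once. We attach a Cantor set, and the sets to be extended are clopen sets that witness normality. Since the attached sets are uncountable, every later sequence can be made of points that have not been used before. This is what makes the space symmetrizable.

To obtain a Dowker space we arrange, as de Caux did in~\cite{dC}, that the space has countably many levels and that any two large closed sets meet at arbitrarily high levels. In our space there are many uncountable closed sets which are not large, and they have to be separated by forcing. The iteration is analysed by means of finite trees of conditions. This technique is due to Shelah~\cite{Sh}, and it was applied to normal Moore spaces by Devlin and Shelah~\cite{DS}. We combine it with a measure estimate, which shows that the generic clopen sets leave enough of the attached Cantor sets uncovered.

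\section{Preliminaries}\label{prelim}

Regular and normal spaces are assumed to be $T_1$. The usual product measure on the Cantor space $2^\w$ is denoted by $\mu$. For $H\subseteq\w_1\times 2^\w$ and $\xi<\w_1$ we put $H_\xi=\{y\in 2^\w:(\xi,y)\in H\}$. We say that a set $c$ {\em separates $H$ from $K$} if $H\subseteq c$ and $c\cap K=\emptyset$.

A {\em symmetric} on a set $X$ is a function $d:X\times X\to[0,\infty)$ such that $d(x,y)=d(y,x)$, and $d(x,y)=0$ if and only if $x=y$. Let $B(x,\varepsilon)=\{y\in X:d(x,y)<\varepsilon\}$. A space $X$ is called
\begin{itemize}
\item {\em symmetrizable} if there is a symmetric on $X$ such that a set $O\subseteq X$ is open exactly when for each $x\in O$ there is $\varepsilon>0$ with $B(x,\varepsilon)\subseteq O$;
\item {\em countably metacompact} if for every decreasing sequence of closed sets $D_n$ with empty intersection there are open sets $O_n\supseteq D_n$ with empty intersection;
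\item {\em collectionwise Hausdorff} if the points of any closed discrete set have pairwise disjoint open neighborhoods;
\item {\em locally separable} if it is covered by separable open sets.
\end{itemize}
Closed subspaces of symmetrizable spaces are symmetrizable, and paracompact spaces are countably metacompact. The next lemma is a special case of an observation of Arhangel'skii~\cite{A}.

\begin{lemma}\label{quot}
Let $\pi:Z\to X$ be a quotient map with finite fibers, where $Z$ is metrizable. Then $X$ is a symmetrizable $T_1$ space.
\end{lemma}

\begin{proof}
Fix a metric on $Z$ and let $d(x,y)$ be the distance between $\pi^{-1}(x)$ and $\pi^{-1}(y)$. Since the fibers are finite, $d$ is a symmetric, and $\pi^{-1}(H)$ is closed if and only if it has positive distance from $\pi^{-1}(x)$ for each $x\in X\setminus H$.
\end{proof}

We shall use the following two results from \cite{J} and \cite{F}.

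\begin{lemma}[Jones]\label{Jones}
If $2^{\aleph_0}<2^{\aleph_1}$, then every closed discrete subset of a separable normal space is countable.
\end{lemma}

\begin{theorem}[Fleissner]\label{Fl}
$(V=L)$ Every normal space of character $\leq 2^{\aleph_0}$ is collectionwise Hausdorff.
\end{theorem}

In forcing, $q\leq p$ means that $q$ is stronger than $p$. For other terminology we refer to \cite{Eng,Kun}.

\section{Main results}

The consistency results below are relative to ZFC alone. The examples are constructed in Section~\ref{ex}, and the opposite direction is treated in Section~\ref{nonex}. The first theorem concerns Problem~\ref{pD}.

\begin{theorem}\label{Dowker}
It is consistent with {\em ZFC${}+{}$GCH} that there exists a locally separable symmetrizable Dowker space of cardinality $\aleph_1$. Moreover, the space can be chosen to be the image of a locally compact metrizable space under a quotient map whose fibers have at most two points.
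\end{theorem}

In the same model Problem~\ref{pAM} has a negative answer, even for normal spaces.

\begin{theorem}\label{point}
It is consistent with {\em ZFC${}+{}$GCH} that there exists a normal zero-dimensional symmetrizable space of cardinality $\aleph_1$ with a point that is not a $G_\delta$-set. Moreover, the space can be chosen to be a finite-to-one quotient image of a metrizable space.
\end{theorem}

No space as in Theorem~\ref{Dowker} exists in the constructible universe.

\begin{theorem}\label{L}
$(V=L)$ Every normal locally separable symmetrizable space is paracompact.
\end{theorem}

Theorems~\ref{Dowker} and~\ref{L} yield the following.

\begin{corollary}\label{indep}
The existence of a locally separable symmetrizable Dowker space is independent of {\em ZFC${}+{}$GCH}.
\end{corollary}

Without local separability we do not know whether additional axioms are needed.

\begin{question}
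Is there in {\em ZFC} a symmetrizable Dowker space, or at least a regular symmetrizable space with a point that is not a $G_\delta$-set?
\end{question}

\section{Existence theorems}\label{ex}

We first describe in ZFC how the Cantor sets are attached.

A {\em ladder} at a limit ordinal $\delta<\w_1$ is a sequence $\langle(\xi_i,y_i,z_i):i\in\w\rangle$ in which the ordinals $\xi_i$ increase strictly to $\delta$ and $y_i,z_i\in 2^\w$. The pairs $(\xi_i,y_i)$ are called its {\em rungs}. A {\em scheme} of length $\gamma\leq\w_1$ is a sequence $\langle(\ell(\delta),a_\delta):\delta<\gamma\rangle$ such that $\ell(\delta)\in\w$, each $a_\delta$ is either empty or a ladder at $\delta$, and
\begin{enumerate}
\item[(S1)] if $(\xi,y)$ is a rung of $a_\delta$, then $\ell(\xi)\leq\ell(\delta)$;
\item[(S2)] ladders at distinct ordinals have no common rung.
\end{enumerate}

Fix a scheme of length $\w_1$. For $\delta<\w_1$ consider the compact subspace
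$$Z_\delta=(2^\w\times\{\w\})\cup\{(z_i,i):i\in\w\}$$
of $2^\w\times(\w+1)$, where $a_\delta=\langle(\xi_i,y_i,z_i):i\in\w\rangle$. If $a_\delta=\emptyset$, then the second summand is omitted. Let $Z$ be the topological sum of the spaces $Z_\delta$. Define $\pi:Z\to\w_1\times2^\w$ on $Z_\delta$ by
$$\pi(x,\w)=(\delta,x)\quad\hbox{and}\quad\pi(z_i,i)=(\xi_i,y_i).$$
The {\em space of the scheme} is the set $X=\w_1\times 2^\w$ with the quotient topology. By (S2), the fibers of $\pi$ have at most two points, so $X$ is a symmetrizable $T_1$ space by Lemma~\ref{quot}.

By the compactness of $2^\w$, a set $H\subseteq X$ is closed if and only if all sections $H_\xi$ are closed and every ladder $a_\delta=\langle(\xi_i,y_i,z_i):i\in\w\rangle$ satisfies the following condition:
\begin{enumerate}
\item[(C$_\delta$)] if $c\subseteq 2^\w$ is clopen and $c\cap H_\delta=\emptyset$, then $\{i: z_i\in c\hbox{ and }y_i\in H_{\xi_i}\}$ is finite.
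\end{enumerate}
Consequently, a set $U\subseteq X$ is clopen if and only if all sections $U_\xi$ are clopen and every ladder $a_\delta$ satisfies
\begin{enumerate}
\item[(U$_\delta$)] for all but finitely many $i$ we have $y_i\in U_{\xi_i}\Leftrightarrow z_i\in U_\delta$.
\end{enumerate}
In particular, $(\gamma+1)\times2^\w$ is clopen for each $\gamma<\w_1$. This set is a countable union of continuous images of $2^\w$, so $X$ is locally separable. By (S1), the sets
$$D_n=\{\xi<\w_1:\ell(\xi)\geq n\}\times2^\w,\qquad n\in\w,$$
are closed. They decrease and have empty intersection.

Given disjoint closed sets $H,K\subseteq X$, let $\QQ(H,K)$ be the set of all sequences $v=\langle v_\xi:\xi<\lh(v)\rangle$ of countable length such that
\begin{itemize}
\item each $v_\xi$ is a clopen subset of $2^\w$ which separates $H_\xi$ from $K_\xi$;
\item (U$_\delta$) holds, with $v$ in place of $U$, whenever $\delta<\lh(v)$ and $a_\delta\neq\emptyset$;
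\item $a_{\lh(v)}=\emptyset$.
\end{itemize}
The last requirement is automatic unless $\lh(v)$ is a limit ordinal. We order $\QQ(H,K)$ by end-extension.

\begin{lemma}\label{extend}
Let $v\in\QQ(H,K)$ and $\lh(v)\leq\xi<\w_1$, and let $c$ be a clopen set which separates $H_\xi$ from $K_\xi$. Then there is $v'\leq v$ of length $\xi+1$ such that $v'_\xi=c$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. If $\xi=\lh(v)$, then $a_\xi=\emptyset$ and we append $c$ to $v$. If $\xi>\lh(v)$ is a successor, then we first extend $v$ to length $\xi$ by the inductive hypothesis.

Let $\xi>\lh(v)$ be a limit ordinal, and suppose that $a_\xi=\langle(\xi_i,y_i,z_i):i\in\w\rangle$. Apply (C$_\xi$) to $K$ and $c$, and to $H$ and $2^\w\setminus c$. We get $i_0$ such that for all $i\geq i_0$ we have $\xi_i\geq\lh(v)$ and
$$z_i\in c\Rightarrow y_i\notin K_{\xi_i},\qquad z_i\notin c\Rightarrow y_i\notin H_{\xi_i}.$$
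So for $i\geq i_0$ there is a clopen set $c_i$ which separates $H_{\xi_i}$ from $K_{\xi_i}$ and contains $y_i$ if and only if $z_i\in c$. By the inductive hypothesis, extend $v$ successively to conditions of length $\xi_i+1$ with last term $c_i$. Their union, followed by $c$, is as required. If $a_\xi=\emptyset$, do the same with any sequence $\xi_i$ increasing to $\xi$ and any separating sets $c_i$.
\end{proof}

Thus a generic filter on $\QQ(H,K)$ gives the sections of a clopen subset of $X$ which separates $H$ from $K$.

Next we define the iteration. Assume that the ground model $\V$ satisfies GCH. Let $\QQ_0$ be the set of all schemes of countable length, ordered by end-extension. It adds a scheme of length $\w_1$, and from now on $X$ denotes the space of this scheme. We consider countable support iterations $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\w_2\rangle$ which begin with $\QQ_0$ and in which, for $\alpha>0$,
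$$\dot\QQ_\alpha=\QQ(\dot H^\alpha,\dot K^\alpha)$$
for some $\PP_\alpha$-names $\dot H^\alpha,\dot K^\alpha$ of disjoint closed subsets of $X$. The clopen set added by $\dot\QQ_\alpha$ is denoted by $U^\alpha$.

\begin{lemma}\label{basic}
For every such iteration and every $\alpha\leq\w_2$ the poset $\PP_\alpha$ adds no new countable sequences of ordinals, satisfies the $\aleph_2$-chain condition, and has a dense subset of size $\leq\aleph_2$.
\end{lemma}

\begin{proof}
Assume that $\alpha>0$ and that the lemma holds below $\alpha$. Call $q\in\PP_\alpha$ {\em flat} if each $q(\beta)$, $\beta>0$, is the canonical name of an element of $\V$. Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$ which contains the iteration, $\alpha$ and a given condition $p$. Put $\delta=M\cap\w_1$. Choose a decreasing sequence of conditions $p_n\in M$ below $p$ such that every dense subset of $\PP_\alpha$ which belongs to $M$ contains $p_n$ for infinitely many $n$. We show that this sequence has a flat lower bound $q$.

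The union of the $p_n(0)$ is a scheme of length $\delta$. Let $q(0)$ extend it by $\ell(\delta)=0$ and $a_\delta=\emptyset$. Let $0<\beta\in M\cap\alpha$ and $\gamma<\delta$. By the inductive hypothesis and Lemma~\ref{extend}, there are densely many $r$ such that $r\rs\beta$ decides $r(\beta)$ to be a sequence of length $>\gamma$. Hence the union $v^\beta$ of all values of $p_n(\beta)$ which are decided by $p_n\rs\beta$ is a sequence of length $\delta$. Let $q(\beta)$ be its canonical name, and let $q$ be trivial outside $M$. Since $q(0)$ forces $a_\delta=\emptyset$, induction on $\beta\leq\alpha$ shows that $q\rs\beta$ is a condition below all $p_n\rs\beta$.

It follows that $\PP_\alpha$ adds no new countable sequences of ordinals and that the flat conditions are dense. There are at most $\aleph_2$ of them, and at most $\aleph_1$ with a given support. By CH and the $\Delta$-system lemma, among any $\aleph_2$ flat conditions there are two which agree on the intersection of their supports. Two such conditions are compatible.
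\end{proof}

Write $\PP=\PP_{\w_2}$. Let $G$ be $\PP$-generic and let $G_\alpha$ be its restriction to $\PP_\alpha$. By Lemma~\ref{basic}, cardinals and GCH are preserved, and every subset of $X$ in $\V[G]$ belongs to some $\V[G_\alpha]$ with $\alpha<\w_2$. No reals are added, so being a closed or a clopen subset of $X$ is absolute between these models.

It remains to choose the pairs $(H^\alpha,K^\alpha)$. For $A\subseteq\w_2\setminus\{0\}$ put $U^A=\bigcup_{\beta\in A}U^\beta$. A set $H\subseteq X$ is called {\em $\alpha$-small} if there are a countable set $A\subseteq\alpha\setminus\{0\}$ and $\gamma<\w_1$ such that
$$\mu(H_\xi\setminus U^A_\xi)=0\quad\hbox{whenever}\quad\gamma\leq\xi<\w_1.$$
We then say that $(A,\gamma)$ is a {\em witness} for $H$. The $\w_2$-small sets are called {\em small}, and all other subsets of $X$ are called {\em large}. Subsets and countable unions of small sets are small.

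By the usual bookkeeping, at each stage $0<\alpha<\w_2$ we are given a pair $(H,K)\in\V[G_\alpha]$ of subsets of $X$, in such a way that every such pair in $\V[G]$ is given at cofinally many stages. If $H$ and $K$ are closed and disjoint and $H$ is $\alpha$-small, we put $(H^\alpha,K^\alpha)=(H,K)$. Otherwise we put $H^\alpha=K^\alpha=\emptyset$. This completes the definition of $\PP$. Note that $H^\alpha$ is always $\alpha$-small. Since a small set is $\alpha$-small for all sufficiently large $\alpha<\w_2$, we obtain the following.

\begin{proposition}\label{sep}
In $\V[G]$, let $H,K\subseteq X$ be disjoint closed sets such that $H$ is small. Then some clopen set separates $H$ from $K$.
\end{proposition}

The next proposition is the main step of the construction. The case $k=0$ is allowed in it, and says that each $D_N$ is large.

\begin{proposition}\label{main}
In $\V[G]$, let $k,N\in\w$ and let $F^j$, $j<k$, be large closed subsets of $X$. Then $D_N\cap\bigcap_{j<k}F^j$ is large.
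\end{proposition}

\begin{proof}
Suppose not. Countable unions of small sets are small, so there is $m\geq N$ such that all the sets $F^j\setminus D_{m+1}$ are large. Hence in $\V$ there are $p\in\PP$, $m\geq N$, a pair $(A,\gamma)$ and names $\dot F^j$ such that $p$ forces the following: each $\dot F^j$ is closed, each $\dot F^j\setminus\dot D_{m+1}$ is large, and $(A,\gamma)$ is a witness for $\dot D_N\cap\bigcap_{j<k}\dot F^j$. We shall find a generic filter which contains $p$ and for which the last statement fails.

Work in $\V$. Let $M$ be a countable elementary submodel of a sufficiently large $H(\theta)$ which contains the iteration and the objects just mentioned. Put $\delta=M\cap\w_1$ and $\Lambda=(M\cap\w_2)\setminus\{0\}$. Fix ordinals $\delta_n$ increasing to $\delta$, an injective enumeration $\Lambda=\{\alpha_e:e\in\w\}$, and an enumeration $\{\mathcal E_n:n\in\w\}$ of the dense open subsets of $\PP$ which belong to $M$. Let $\Lambda_n=\{\alpha_e:e<n\}$.

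The ladder at $\delta$ has to be chosen before the sections $U^\alpha_\delta$, $\alpha\in\Lambda$, are known. We therefore consider all their possible values. Let $\mathcal B_n$ be the finite family of subsets of $2^\w$ which depend only on the first $n$ coordinates. For a clopen set $c$ put $c^{(n)}=c$ if $c\in\mathcal B_n$, and $c^{(n)}=\emptyset$ otherwise. Then $(c^{(n+1)})^{(n)}=c^{(n)}$. Let $T_n$ be the finite set of all functions $t:\Lambda_n\to\mathcal B_n$. For $t\in T_{n+1}$ define $t^-\in T_n$ by $t^-(\beta)=t(\beta)^{(n)}$.

An {\em $n$-system} is a family $\langle p_t:t\in T_n\rangle$ of conditions below $p$ such that for all $t,t'\in T_n$ and $\alpha\leq\w_2$,
$$t\rs\alpha=t'\rs\alpha\quad\Rightarrow\quad p_t\rs\alpha=p_{t'}\rs\alpha.$$
In particular, $p_t(0)$ does not depend on $t$. An {\em extension} of the system is an $n$-system $\langle p'_t:t\in T_n\rangle$ with $p'_t\leq p_t$ for all $t$.

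Suppose that $s\in T_n$ and $r\leq p_s$. For $t\neq s$ let $\Delta(t)$ be the least ordinal at which $t$ and $s$ differ, and let $\Delta(s)=\w_2$. Since $p_t\rs\Delta(t)=p_s\rs\Delta(t)$, the formula
$$p'_t=r\rs\Delta(t)\cup p_t\rs[\Delta(t),\w_2)$$
defines a condition below $p_t$. These conditions form an $n$-system: if $t\rs\alpha=t'\rs\alpha$, then either $\Delta(t),\Delta(t')\geq\alpha$ or $\Delta(t)=\Delta(t')$. We say that this extension is obtained by {\em inserting $r$ at $s$}. If $r$ and $p_s$ agree on $[\beta,\w_2)$, then so do $p'_t$ and $p_t$ for every $t$. By making one insertion for each $s\in T_n$ we get the following.

\begin{claim}\label{dense}
Let $\beta\leq\w_2$ and let $\mathcal E\subseteq\PP_\beta$ be dense and open. Every $n$-system has an extension $\langle p'_t:t\in T_n\rangle$ in which the coordinates $\geq\beta$ are unchanged and $p'_t\rs\beta\in\mathcal E$ for all $t$.
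\end{claim}

The next claim prepares one rung of the future ladder.

\begin{claim}\label{step}
Let $\langle p_t:t\in T_n\rangle$ be an $n$-system, $s\in T_n$, $z\in2^\w\setminus\bigcup_{\beta\in\Lambda_n}s(\beta)$, $j<k$ and $\eta<\w_1$. Then there are an extension $\langle p'_t:t\in T_n\rangle$, a countable ordinal $\xi>\eta$ and a nonempty perfect set $P\subseteq2^\w$ such that
\begin{enumerate}
\item[(a)] $p'_s$ forces that $\ell(\xi)\leq m$ and $P\subseteq\dot F^j_\xi$;
\item[(b)] for all $t\in T_n$ and $\beta\in\Lambda_n$, the condition $p'_t\rs(\beta+1)$ forces $P\subseteq\dot U^\beta_\xi\cup\dot K^\beta_\xi$ if $z\in t(\beta)$, and it forces $P\cap\dot U^\beta_\xi\subseteq\dot H^\beta_\xi$ if $z\notin t(\beta)$.
\end{enumerate}
\end{claim}

\begin{proof}
We extend the system finitely many times and keep the notation $p_t$ throughout. First go through $\beta\in\Lambda_n$ in decreasing order, and use Claim~\ref{dense} to make each $p_t\rs\beta$ decide the length of $p_t(\beta)$. Increasing $\eta$, assume that all these lengths are less than $\eta$.

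Since $p$ forces $\dot F^j\setminus\dot D_{m+1}$ to be large, it forces that for some $\xi>\eta$ with $\ell(\xi)\leq m$ the closed set $\dot F^j_\xi\setminus\dot U^{\Lambda_n}_\xi$ has positive measure. Such a set has a nonempty perfect subset, which lies in $\V$ because no reals are added. So there are $r\leq p_s$, $\xi>\eta$ and a nonempty perfect set $P$ such that
$$r\Vdash\ \ell(\xi)\leq m\ \hbox{ and }\ P\subseteq\dot F^j_\xi\setminus\dot U^{\Lambda_n}_\xi.$$
Insert $r$ at $s$. Now (a) holds. If $\beta\in\Lambda_n$ and $t\rs(\beta+1)=s\rs(\beta+1)$, then $z\notin t(\beta)$, and $p_t\rs(\beta+1)=r\rs(\beta+1)$ forces $P\cap\dot U^\beta_\xi=\emptyset$. So (b) holds for such pairs $(t,\beta)$. Call the other pairs {\em pending}. For a pending pair the insertion did not change the name $p_t(\beta)$, so its length is still forced to be less than $\xi$.

Treat the ordinals $\beta\in\Lambda_n$ in increasing order as follows. By Claim~\ref{dense}, make each $p_t\rs\beta$ decide $\dot H^\beta_\xi$ and $\dot K^\beta_\xi$ without changing the coordinates $\geq\beta$. The decided values $H_t$ and $K_t$ are disjoint closed sets which depend only on $t\rs\beta$. Replace $P$ with a nonempty relatively clopen subset which is contained in or disjoint from each of these finitely many closed sets. For each pending pair $(t,\beta)$ choose a clopen set $c$ separating $H_t$ from $K_t$ such that
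\begin{itemize}
\item $P\subseteq c$, if $z\in t(\beta)$ and $P\cap K_t=\emptyset$;
\item $P\cap c=\emptyset$, if $z\notin t(\beta)$ and $P\cap H_t=\emptyset$.
\end{itemize}
Using Lemma~\ref{extend}, replace $p_t(\beta)$ with a name for an extension of it whose $\xi$-th term is $c$. We make these choices depend only on $t\rs(\beta+1)$, so the result is an $n$-system. Now (b) holds for $(t,\beta)$: in the cases not listed above we have $z\in t(\beta)$ and $P\subseteq K_t$, or $z\notin t(\beta)$ and $P\subseteq H_t$.

Statement (a) and the instances of (b) already obtained persist when the system is extended and $P$ is shrunk. So the claim holds after the last $\beta$ has been treated.
\end{proof}

We now construct $n$-systems $\langle p^n_t:t\in T_n\rangle\in M$ in $\w$ rounds. Round $0$ starts with the single condition $p$, and round $n>0$ starts with the $n$-system $\langle p^{n-1}_{t^-}:t\in T_n\rangle$. In round $n$ list the finitely many triples $(s,z,j)$ such that $s\in T_n$, $j<k$, and $z\in2^\w\setminus\bigcup_{\beta\in\Lambda_n}s(\beta)$ vanishes at all coordinates $\geq n$. Apply Claim~\ref{step} to these triples one after another, each time with some $\eta<\delta$ which exceeds $\delta_n$ and all ordinals $\xi$ obtained so far. By elementarity, the resulting objects can be found in $M$. Finish the round by applying Claim~\ref{dense} in $M$, so that $p^n_t\in\mathcal E_n$ for all $t\in T_n$.

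Number all applications of Claim~\ref{step} consecutively, and let $\xi_i$, $P_i$, $z_i$ be the objects from the $i$-th one. Since $P_i$ is uncountable, we can pick $y_i\in P_i\setminus M$. If $k>0$, then every round contains an application, because $s$ may be constantly $\emptyset$. In this case
$$a_\delta=\langle(\xi_i,y_i,z_i):i\in\w\rangle$$
is a ladder at $\delta$. If $k=0$, put $a_\delta=\emptyset$.

The union of the schemes $p^n_t(0)$ has length $\delta$, and all its rungs belong to $M$. Let $q(0)$ extend this union by $a_\delta$ and $\ell(\delta)=m$. Then (S1) follows from (a), and (S2) follows from $y_i\notin M$. So $q(0)\in\QQ_0$.

For $\alpha=\alpha_e\in\Lambda$ fix a $\PP_\alpha$-name for a clopen set $c_\alpha$ which separates $H^\alpha_\delta$ from $K^\alpha_\delta$ and satisfies
\begin{equation}\label{measure}
\mu(c_\alpha\setminus H^\alpha_\delta)\leq 2^{-e-2}.
\end{equation}
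In a generic extension define $t_n\in T_n$ by $t_n(\beta)=c_\beta^{(n)}$, and put $r_n=p^n_{t_n}$. Then $r_n\in\mathcal E_n\cap M$. Also $t_{n+1}^-=t_n$, so $r_{n+1}\leq r_n$. The functions $t_n\rs(\alpha+1)$ can be computed in $\V[G_\alpha]$. By the definition of a system, so can the conditions $r_n\rs(\alpha+1)$.

\begin{claim}\label{master}
There is $q\in\PP$ with first coordinate $q(0)$ which forces that $r_n\in G$ for all $n\in\w$.
\end{claim}

\begin{proof}
We define $q$, with support contained in $\Lambda\cup\{0\}$, by recursion so that for $0<\alpha\leq\w_2$,
\begin{equation}\label{ind}
q\rs\alpha\Vdash\ r_n\rs\alpha\in G_\alpha\hbox{ for all }n\in\w.
\end{equation}
For $\alpha=1$ this holds by the choice of $q(0)$. At a limit $\alpha$ we use the standard fact that a condition of $\PP_\alpha$ belongs to $G_\alpha$ as soon as its restriction to each $\beta<\alpha$ belongs to $G_\beta$. If $0<\alpha\notin\Lambda$, then all $r_n(\alpha)$ are trivial, and we let $q(\alpha)$ be trivial too.

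Let $\alpha\in\Lambda$, assume \eqref{ind}, and work in $\V[G_\alpha]$, where $q\rs\alpha\in G_\alpha$. The interpretations $v^n$ of the names $r_n(\alpha)$ form a decreasing sequence in $\QQ(H^\alpha,K^\alpha)$. If $\mathcal E\in M$ is dense and open in $\PP_\alpha$, then $\{r\in\PP:r\rs\alpha\in\mathcal E\}$ is one of the sets $\mathcal E_n$, so $G_\alpha$ meets $\mathcal E\cap M$. Therefore every $\PP_\alpha$-name in $M$ for a countable ordinal is interpreted below $\delta$. In particular, $\lh(v^n)<\delta$. On the other hand, for each $\zeta<\delta$ the set of all $r\in\PP$ such that $r\rs\alpha$ forces $\lh(r(\alpha))>\zeta$ is also one of the $\mathcal E_n$. Thus $v=\bigcup_{n\in\w}v^n$ has length $\delta$.

We check that $v$ followed by $c_\alpha$ belongs to $\QQ(H^\alpha,K^\alpha)$. Only (U$_\delta$) needs a proof, and only if $k>0$. All but finitely many indices $i$ come from a round $n$ such that $\alpha\in\Lambda_n$ and $t_n(\alpha)=c_\alpha$. For such $i$, the condition $v^n$ forces the statement from (b) about $P_i$, $z_i$ and $U^\alpha_{\xi_i}$, while some $v^{n'}\leq v^n$ forces $U^\alpha_{\xi_i}=v_{\xi_i}$. Since $y_i\in P_i$, we obtain
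$$z_i\in c_\alpha\hbox{ and }y_i\notin v_{\xi_i}\ \Rightarrow\ y_i\in K^\alpha_{\xi_i},\qquad
z_i\notin c_\alpha\hbox{ and }y_i\in v_{\xi_i}\ \Rightarrow\ y_i\in H^\alpha_{\xi_i}.$$
The ladder $a_\delta$ belongs to the generic scheme, and $H^\alpha,K^\alpha$ are closed. By (C$_\delta$) for $K^\alpha$ and $c_\alpha$, the premise of the first implication holds for only finitely many $i$. By (C$_\delta$) for $H^\alpha$ and $2^\w\setminus c_\alpha$, the same is true of the second. This proves (U$_\delta$).

Let $q(\alpha)$ be a name for $v$ followed by $c_\alpha$. This condition extends every $v^n$, so \eqref{ind} holds for $\alpha+1$.
\end{proof}

Let $G$ be a generic filter containing the condition $q$ just constructed. Then $p\in G$, $\ell(\delta)=m\geq N$, and $U^\alpha_\delta=c_\alpha$ for all $\alpha\in\Lambda$. In $\V[G]$ put
$$R=2^\w\setminus\bigcup_{\alpha\in\Lambda}c_\alpha.$$

Let us show that $\mu(R)\geq1/2$. Fix $\alpha=\alpha_e\in\Lambda$. The set $H^\alpha$ is forced to be $\alpha$-small, and the conditions which decide a witness for this form one of the sets $\mathcal E_n$. Since $r_n\in\mathcal E_n\cap M\cap G$, some witness $(A',\gamma')$ with $A'\subseteq\alpha$ belongs to $M$. Then $A'\subseteq\Lambda\cap\alpha$ and $\gamma'<\delta$. Hence $H^\alpha_\delta\setminus\bigcup_{\beta\in\Lambda\cap\alpha}c_\beta$ is null, and \eqref{measure} gives
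$$\mu\Big(c_\alpha\setminus\bigcup_{\beta\in\Lambda\cap\alpha}c_\beta\Big)\leq2^{-e-2}.$$
As $\Lambda$ is well-ordered, these differences cover $2^\w\setminus R$. So $\mu(2^\w\setminus R)\leq\sum_{e\in\w}2^{-e-2}=1/2$.

Finally, we show that $R\subseteq F^j_\delta$ for each $j<k$. Let $x\in R$ and $n\in\w$, and let $z$ agree with $x$ below $n$ and vanish elsewhere. For $\beta\in\Lambda_n$ the set $t_n(\beta)$ belongs to $\mathcal B_n$ and is contained in $c_\beta$, so $z\notin t_n(\beta)$. Thus the triple $(t_n,z,j)$ was treated in round $n$, say in the application number $i(n)$. By (a) and $r_n\in G$ we have $y_{i(n)}\in F^j_{\xi_{i(n)}}$. The indices $i(n)$ are distinct and the points $z_{i(n)}$ converge to $x$. Since $F^j$ is closed, $x\in F^j_\delta$.

We have $A\subseteq\Lambda$ and $\gamma<\delta$, because $A,\gamma\in M$. So the $\delta$-th section of $D_N\cap\bigcap_{j<k}F^j$ contains the set $R$, which has positive measure and is disjoint from $U^A_\delta$. Hence $(A,\gamma)$ is not a witness for this set, contrary to $p\in G$.
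\end{proof}

\section{Non-existence theorems}\label{nonex}

The {\em layers} of an open cover $\{O_\xi:\xi<\kappa\}$, indexed by an ordinal, are the sets $L_\xi=O_\xi\setminus\bigcup_{\eta<\xi}O_\eta$. The following lemma is known. It is the argument behind Nedev's theorem~\cite{Ned} that a symmetrizable space without uncountable closed discrete subsets is hereditarily Lindel\"of.

\begin{lemma}\label{layers}
Let $\{O_\xi:\xi<\kappa\}$ be an open cover of a symmetrizable space, and let $T$ be a set which meets each layer in at most one point. Then $T$ is a countable union of closed discrete sets.
\end{lemma}

\begin{proof}
For $n\geq1$ let $T^n$ consist of those $t\in T$ for which $B(t,1/n)\subseteq O_\xi$, where $t\in L_\xi$. These sets cover $T$. Given a point $x\in L_\eta$, choose $\varepsilon\leq1/n$ with $B(x,\varepsilon)\subseteq O_\eta$. Suppose that $t\in T^n\cap L_\xi\cap B(x,\varepsilon)$. Then $t\in O_\eta$, so $\xi\leq\eta$. Also $x\in B(t,1/n)\subseteq O_\xi$, so $\eta\leq\xi$. Thus $B(x,\varepsilon)$ contains at most one point of $T^n$, and a smaller ball around $x$ misses $T^n\setminus\{x\}$. Hence every subset of $T^n$ is closed.
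\end{proof}

\begin{lemma}\label{hL}
$(2^{\aleph_0}<2^{\aleph_1})$ Every separable subspace $S$ of a normal symmetrizable space $Y$ is hereditarily Lindel\"of.
\end{lemma}

\begin{proof}
Otherwise there are open sets $O_\xi\subseteq Y$ and points $t_\xi\in S\cap O_\xi\setminus\bigcup_{\eta<\xi}O_\eta$ for $\xi<\w_1$. Put $O_{\w_1}=Y$. By Lemma~\ref{layers}, the separable normal space $\overline S$ has an uncountable closed discrete subset. This contradicts Lemma~\ref{Jones}.
\end{proof}

\begin{proposition}\label{sum}
$(2^{\aleph_0}<2^{\aleph_1})$ Every normal, collectionwise Hausdorff, locally separable symmetrizable space $Y$ is a topological sum of Lindel\"of spaces.
\end{proposition}

\begin{proof}
Fix a cover $\{O_\xi:\xi<\kappa\}$ of $Y$ by separable open sets. Its layers $L_\xi$ are hereditarily Lindel\"of by Lemma~\ref{hL}. We define families $\mathcal W_\alpha$, $\alpha<\w_1$, of separable open sets by recursion. Let $Y^\alpha$ be the union of all members of $\bigcup_{\beta<\alpha}\mathcal W_\beta$, and pick a point in each nonempty set $L_\xi\setminus Y^\alpha$. By Lemma~\ref{layers}, and since $Y$ is collectionwise Hausdorff, these points are covered by a family $\mathcal W_\alpha$ of separable open sets which is a countable union of disjoint families.

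A hereditarily Lindel\"of space has no strictly increasing $\w_1$-sequence of open sets. So each $L_\xi$ is contained in some $Y^\alpha$, and $\mathcal W=\bigcup_{\alpha<\w_1}\mathcal W_\alpha$ covers $Y$. By separability, each member of $\mathcal W$ meets at most $\aleph_1$ others. Consider the equivalence relation on $\mathcal W$ generated by having nonempty intersection. Its classes have size $\leq\aleph_1$, and their unions form a clopen partition of $Y$. Hence we may assume that $Y=\bigcup_{\xi<\w_1}W_\xi$, where each $W_\xi$ is open and separable.

Put $Y_\delta=\bigcup_{\xi<\delta}W_\xi$, and suppose that the set $E=\{\delta<\w_1:Y_\delta\hbox{ is not closed}\}$ is stationary. For $\delta\in E$ pick $x_\delta\in\overline{Y_\delta}\setminus Y_\delta$. After intersecting $E$ with a club we may assume that $x_\delta\in Y_{\delta'}$ whenever $\delta<\delta'$ are in $E$. Then the points $x_\delta$ lie in distinct layers of the cover $\{W_\xi:\xi<\w_1\}$. By Lemma~\ref{layers}, there is a stationary $E'\subseteq E$ such that $\{x_\delta:\delta\in E'\}$ is closed and discrete. Choose pairwise disjoint open neighborhoods of these points. The neighborhood of $x_\delta$ meets $W_\xi$ for some $\xi<\delta$. By Fodor's lemma, a single $W_\xi$ meets uncountably many of them, which contradicts its separability.

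So there is a club $\Gamma\subseteq\w_1$ containing $0$ such that $Y_\delta$ is clopen for all $\delta\in\Gamma$. The sets $Y_{\delta'}\setminus Y_\delta$, where $\delta<\delta'$ are consecutive elements of $\Gamma$, form a partition of $Y$ into separable clopen sets. They are Lindel\"of by Lemma~\ref{hL}.
\end{proof}

\section{Proofs of the main results}

In the first two proofs we work in the model $\V[G]$ from Section~\ref{ex}, which satisfies GCH. The objects $X$, $Z$, $\pi$ and $D_n$ are those defined there from the generic scheme.

\subsection*{Proof of Theorem~\ref{Dowker}}
We have seen that $X$ is locally separable and symmetrizable. It is the quotient of the locally compact metrizable space $Z$ under the map $\pi$, whose fibers have at most two points. By CH, $|X|=\aleph_1$. It remains to prove that $X$ is a Dowker space.

\begin{proof}
Let $H,K\subseteq X$ be disjoint closed sets. By Proposition~\ref{main} with $k=2$, one of them is small. By Proposition~\ref{sep}, they are separated by a clopen set. So $X$ is normal.

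Let $O_n\supseteq D_n$ be open for $n\in\w$. The closed set $X\setminus O_n$ misses $D_n$, so it is small by Proposition~\ref{main} with $k=1$. Hence $X\setminus\bigcap_{n\in\w}O_n$ is small. But $X=D_0$ is large by Proposition~\ref{main} with $k=0$. Therefore $\bigcap_{n\in\w}O_n\neq\emptyset$, and $X$ is not countably metacompact.
\end{proof}

\subsection*{Proof of Theorem~\ref{point}}
As in~\cite{DGN}, we add to $X$ a point to which the sets $D_n$ converge.

\begin{proof}
Let $Z_\infty$ be the set $X\cup\{\infty\}$ with the topology in which the points of $X$ are isolated and the sets $D_n\cup\{\infty\}$ form a base at $\infty$. This space is metrizable. Let $X^*=X\cup\{\infty\}$ carry the quotient topology given by the map $Z\oplus Z_\infty\to X^*$ which equals $\pi$ on $Z$ and the identity on $Z_\infty$. The fibers of this map have at most three points, so $X^*$ is a symmetrizable $T_1$ space by Lemma~\ref{quot}. A set $H\subseteq X^*$ is closed if and only if $H\cap X$ is closed in $X$ and, in case $\infty\notin H$, the set $H$ misses some $D_n$.

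Let $H,K$ be disjoint closed subsets of $X^*$, say with $\infty\notin H$. Choose $n$ with $H\cap D_n=\emptyset$. By the previous proof, some clopen subset $U$ of $X$ separates $H$ from $(K\cap X)\cup D_n$. Since $U$ misses $D_n$, it is clopen in $X^*$. So $X^*$ is normal and zero-dimensional.

If $\{\infty\}$ were a $G_\delta$-set, then $X$ would be a countable union of closed sets each of which misses some $D_n$. By Proposition~\ref{main} these sets are small while $X$ is large, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{L}}
Assume $V=L$, and let $Y$ be a normal locally separable symmetrizable space.

\begin{proof}
A separable regular space has weight $\leq2^{\aleph_0}$, so $Y$ has character $\leq2^{\aleph_0}$. By Theorem~\ref{Fl}, $Y$ is collectionwise Hausdorff. Since GCH holds, Proposition~\ref{sum} shows that $Y$ is a topological sum of regular Lindel\"of spaces. Hence $Y$ is paracompact.
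\end{proof}

\subsection*{Proof of Corollary~\ref{indep}}
Two models of GCH are required.

\begin{proof}
One is given by Theorem~\ref{Dowker}. The other is the constructible universe, where Theorem~\ref{L} implies that every normal locally separable symmetrizable space is countably metacompact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A.~V. Arhangel'skii, {\em Mappings and spaces}, Russian Math. Surveys {\bf 21} (1966), no.~4, 115--162.

\bibitem{BNZ} S. Bardyla, P. Nyikos, L. Zdomskyy, {\em Countably compact extensions and cardinal characteristics of the continuum}, arXiv:2404.09004.

\bibitem{Bon} D.~A. Bonnett, {\em A symmetrizable space that is not perfect}, Proc. Amer. Math. Soc. {\bf 34} (1972), 560--564.

\bibitem{BD} D.~K. Burke, S.~W. Davis, {\em Subsets of ${}^\w\w$ and generalized metric spaces}, Pacific J. Math. {\bf 110} (1984), 273--281.

\bibitem{dC} P. de Caux, {\em A collectionwise normal weakly $\theta$-refinable Dowker space which is neither irreducible nor realcompact}, Topology Proc. {\bf 1} (1976), 67--77.

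\bibitem{DGN} S.~W. Davis, G. Gruenhage, P.~J. Nyikos, {\em $G_\delta$-sets in symmetrizable and related spaces}, General Topology Appl. {\bf 9} (1978), 253--261.

\bibitem{DS} K.~J. Devlin, S. Shelah, {\em A note on the normal Moore space conjecture}, Canad. J. Math. {\bf 31} (1979), 241--251.

\bibitem{Eng} R. Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{F} W.~G. Fleissner, {\em Normal Moore spaces in the constructible universe}, Proc. Amer. Math. Soc. {\bf 46} (1974), 294--298.

\bibitem{G} G. Gruenhage, {\em Generalized metric spaces}, in: Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

\bibitem{HS} P.~W. Harley, R.~M. Stephenson, {\em Symmetrizable and related spaces}, Trans. Amer. Math. Soc. {\bf 219} (1976), 89--111.

\bibitem{J} F.~B. Jones, {\em Concerning normal and completely normal spaces}, Bull. Amer. Math. Soc. {\bf 43} (1937), 671--677.

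\bibitem{Kun} K. Kunen, {\em Set Theory. An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{Ned} S. Nedev, {\em Symmetrizable spaces and final compactness}, Soviet Math. Dokl. {\bf 8} (1967), 890--892.

\bibitem{Prob} E. Pearl (ed.), {\em Problems from Topology Proceedings}, Topology Atlas, Toronto, 2003, arXiv:math/0312456.

\bibitem{Sh} S. Shelah, {\em Whitehead groups may be not free, even assuming CH, I}, Israel J. Math. {\bf 28} (1977), 193--204.

\end{thebibliography}
\end{document}
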